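\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theon}{Theorem}
\newtheorem{corn}[theon]{Corollary}
\renewcommand{\thetheon}{\Alph{theon}}

\def\Br{{\rm Br}}
\def\B{{\rm B}}
\def\H{{\rm H}}
\def\s{{\rm s}}
\def\perf{{\rm perf}}
\def\cris{{\rm cris}}
\def\covol{{\rm covol}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\ov{\overline}

\title{Uniform bounds for the $p$-primary torsion of the Brauer groups of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $k$ be a finitely generated field of odd characteristic $p$. For K3 surfaces of finite height over $k$ with non-zero Yukawa coupling, we bound the order of the $p$-primary torsion of the transcendental Brauer group in terms of $k$ alone. A non-zero Kodaira--Spencer map suffices for ordinary surfaces, but not in height 2. Each Frobenius twist multiplies the bound by $p$, and this is optimal.
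\end{abstract}

\section*{Introduction}

Let $X$ be a K3 surface of finite height $h$ and geometric Picard number $\rho$ over a finitely generated field $k$ of characteristic $p>0$. Lazda and Skorobogatov \cite[Theorem A]{LS24} proved that the $p$-primary part of the transcendental Brauer group $\Br(\ov X)^k={\rm Im}[\Br(X)\to\Br(\ov X)]$ is finite, with at most $22-2h-\rho$ generators. The possibly larger group
\[\B(X):=\Br(X^\s)^\Ga\{p\}\ \supset\ \Br(\ov X)^k\{p\}\]
is finite too, see also \cite{LQ24}. These results give no control of the order as $X$ varies.

Over a number field, V\'arilly-Alvarado \cite{VA17} conjectured a uniform bound for K3 surfaces with a given Picard lattice. For the $p$-primary torsion in characteristic $p$, such a bound has to take account of the Frobenius twists $X^{(p^e)}$. We prove a bound of this kind, with no condition on the degree, the Picard lattice or the bad reduction of $X$. The {\em Yukawa coupling} of $X$ is the quadratic form $\partial\mapsto(\nabla_\partial\eta,\nabla_\partial\eta)$ on derivations of $k$, where $\eta$ is a non-zero regular 2-form and $\nabla$ is the Gauss--Manin connection.

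\begin{theon}\label{A}
Let $k$ be finitely generated of characteristic $p>2$. There is a constant $c=c(k)$ such that the following holds for every K3 surface $X$ over $k$ of finite height $h$.
\begin{enumerate}
\item[{\rm (1)}] $\B(X)$ is the direct sum of a group of order at most $c$ and a finite group with at most $h$ generators.
\item[{\rm (2)}] Suppose that the Yukawa coupling of $X$ is non-zero, or that $X$ is ordinary with non-zero Kodaira--Spencer map. Then $|\B(X)|\leq c$. More generally, $|\B(X^{(p^e)})|\leq c\,p^e$ for all $e\geq0$.
\item[{\rm (3)}] If $X$ is isotrivial, then $|\B(X)|\leq c$.
\end{enumerate}
For non-isotrivial $X$, parts {\rm (1)} and {\rm (2)} also hold over the function field of a curve of genus $g$ over any algebraically closed field of characteristic $p$, with $c$ depending only on $p$ and $g$.
\end{theon}

If $X$ is not isotrivial, let $e(X)$ be the largest $e$ such that $X\cong Y^{(p^e)}$ for a K3 surface $Y$ over $k$. Since K3 surfaces have no vector fields, Cartier descent shows that the Kodaira--Spencer map of this $Y$ is non-zero. Put $e(X)=0$ if $X$ is isotrivial.

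\begin{corn}
For every ordinary K3 surface $X$ over $k$, the group $\Br(\ov X)^k\{p\}$ has order at most $c\,p^{e(X)}$ and contains a cyclic subgroup of index at most $c$.
\end{corn}

The factor $p^e$ cannot be improved, and the two cases in (2) cannot be merged.

\begin{theon}\label{C}
{\rm (1)} Over every infinite finitely generated field $k$ of characteristic $p>2$ there is an ordinary K3 surface $X$, with non-zero Yukawa coupling, such that the transcendental Brauer group of $X^{(p^e)}$ has an element of order $p^e$ for all $e$.

{\rm (2)} For every large prime $p\equiv\pm2\bmod5$ there is a finitely generated field $k$ of characteristic $p$ over which $|\Br(\ov Y)^k\{p\}|$ is unbounded, as $Y$ ranges over K3 surfaces of height $2$ with non-zero Kodaira--Spencer map.
\end{theon}

We do not treat $p=2$, and our constants are not effective. We also leave open the following refinement.

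\medskip
\noindent{\bf Question.} For $X$ of finite height, is the index of the maximal divisible subgroup of $\Br(\ov X)^\Ga\{p\}$ bounded in terms of $k$?
\medskip

Uniform bounds for the $\ell$-primary torsion in a one-parameter family are due to Cadoret and Charles \cite{CC} in characteristic 0, and to Ambrosi \cite{Amb} in characteristic $p\neq\ell$. For Kummer surfaces of products of elliptic curves, uniform boundedness is a form of the Frey--Mazur problem. Over function fields this was treated by Bakker and Tsimerman \cite{BT16} in characteristic 0, and by Sajadi \cite{Saj} for semistable curves and torsion prime to $p$. Theorem \ref{C}(1) quantifies an example of D'Addezio \cite{DA24}.

The proof plays an Arakelov-type upper bound for the degree of the Hodge bundle against a lower bound coming from the bad fibres, as in the work of Looper and Yap on torsion points \cite{LY}. The upper bound (\S2) holds after a $p$-isogeny. It comes from modifying lattices in an isocrystal in the manner of Langton, compare \cite{ES18}. The lower bound (\S4) comes from the modularity of special divisors \cite{Gar,EGT}; such modularity was applied to curves in characteristic $p$ in \cite{MST22,Tay25}. To pass from crystals to Galois representations we need a uniform version of the parabolicity theorem of D'Addezio \cite{DA23}, which builds on \cite{dJ98,Tsu23}. We obtain it in \S5 by proving parabolicity for limits of $F$-isocrystals.

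\subsection*{Notation and conventions}

\begin{itemize}
\item The prime $p$ is odd. We write $k^\s,k^\perf\subset\bar k$ for the separable and perfect closures, $\Ga={\rm Gal}(k^\s/k)$, $X^\s=X\times_kk^\s$ and $\ov X=X\times_k\bar k$.
\item For $k$ with a finite $p$-basis, $O\subset W(k^\perf)$ is a Cohen ring with a Frobenius lift. An $F$-isocrystal $N$ over $k$ is viewed as a vector space over $O[1/p]$ with $\nabla$ and $F$.
\item A {\em lattice} in $N$ is a $W(k^\perf)$-lattice in $N\otimes_OW(k^\perf)$. A submodule is {\em defined over $k$} if it is spanned by a $\nabla$-stable $O$-submodule. A {\em $k$-lattice} is a lattice defined over $k$. For any lattice $E$, the lattice $F^jE$ is a $k$-lattice for $j\gg0$.
\item The {\em hull} $E^\sharp$ of a submodule $E$ is the smallest submodule defined over $k$ that contains $E$. Its formation commutes with finite separable extensions of $k$.
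\item The increasing slope filtration is defined over $k$ and splits over $k^\perf$. Subobjects of isoclinic $F$-isocrystals, and of unit-root torsion $F$-crystals, descend from $k^\perf$ to $k$, see \cite{Kat79}.
\item The letter $c$ denotes positive constants that may change from line to line. They depend only on $p$, on the genus $g$ and, in \S2, only on $p$ and the rank.
\end{itemize}

\section{Crystalline cohomology and the Brauer group}

We say that $N$ has {\em type $h$} if its non-zero slopes are $\pm1/h$, each with multiplicity $h$. Over $k^\perf$ we then have $N=N_-\oplus N_0\oplus N_+$ with $N_\pm$ simple. The $F$-invariants over $\bar k$ form a $\Q_p$-representation $V(N)$ of $\Ga$. A lattice $E$ is {\em graded} if
\[E=E_-\oplus E_0\oplus E_+,\qquad FE_-\supset E_-,\quad FE_0=E_0,\quad FE_+\subset E_+.\]
In this case $F^hE_\pm=p^{\pm1}E_\pm$, and any two choices of $E_+$ differ by a power of $F$. If $N$ has a non-degenerate symmetric form, a graded lattice is {\em good} if the form is integral on $E$ and perfect on $E_-\times E_+$.

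Let $k$ be finitely generated over a perfect field, and let $X/k$ be a K3 surface of finite height $h$. By the Hodge--Newton decomposition \cite{Kat79}, $H=\H^2_\cris(X/O)(1)$ is a self-dual graded $k$-lattice. Let $T\subset H[1/p]$ be the orthogonal complement to ${\rm Pic}(\ov X)$. It has type $h$ and rank $r=22-\rho$. Put
\[V=V(T),\qquad M=V\cap(H\otimes W(\bar k)).\]
Let $Q\subset M$ be the smallest $\Z_p$-submodule whose $W(\bar k)$-span contains the projection of $H_+^\sharp$ to $T_0$. It is $\Ga$-stable. Let $s\in[0,\infty]$ be the least valuation taken by the cup-product on $H_+^\sharp$.

\begin{lem}\label{br}
The group $\B(X^{(p^e)})$ embeds into the Pontryagin dual of the group of coinvariants $(M/p^{\lceil e/h\rceil}Q)_\Ga$.
\end{lem}

\begin{proof}
By \cite[\S\S1--2]{LS24}, $\H^2(\ov X,\Z_p(1))$ is the unimodular lattice of $F$-invariants in $H\otimes W(\bar k)$, and the cup-product identifies $\Br(\ov X)\{p\}$ with ${\rm Hom}(M,\Q_p/\Z_p)$. The group $\Br(X^\s)$ injects into $\Br(\ov X)$.

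A class in $\Br(X^\s)\{p\}$ comes from $\H^2_{\rm fppf}(X_{k'},\mu_{p^n})$ for some $n$ and some finite separable $k'/k$. It therefore corresponds to $p^{-n}(y,\cdot)$, where $y$ is an $F$-invariant vector whose reduction modulo $p^n$ is defined over $k'$ and horizontal. This is shown in the proof of \cite[Proposition 4.1]{LS24}, which applies to any field finitely generated over a perfect field. Hence $\{v\in H:(y,v)\equiv0\bmod p^n\}$ is a $k'$-lattice. It contains $H_+$, so it contains $H_+^\sharp$. Thus our class vanishes on $Q$, which settles the case $e=0$.

Passing to $X^{(p^e)}$ replaces $H$ by $F^eH$. This does not change $M$, and $F^eH_+\supset p^{\lceil e/h\rceil}H_+$.
\end{proof}

\begin{lem}\label{ks}
If the Yukawa coupling is non-zero, then $s=0$. If $h=1$ and the Kodaira--Spencer map is non-zero, then $Q\not\subset pM$.
\end{lem}

\begin{proof}
By Mazur's theorem, $\eta$ lies in $H_+/p$. So the image of $H_+^\sharp$ in $H/p$ contains every $\nabla_\partial\eta$, which gives the first claim. If $h=1$, then ${\rm Fil}^2=H_+/p$ and ${\rm Fil}^1=(H_+\oplus H_0)/p$. The Kodaira--Spencer class of $\partial$ is then the component of $\nabla_\partial\eta$ in $H_0/p$.
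\end{proof}

Theorem \ref{A} will follow from the next result, which is proved in \S6.

\begin{theo}\label{key}
Let $k$ be the function field of a curve of genus $g$ over an algebraically closed field, and let $X/k$ be non-isotrivial of finite height $h$. There is an idempotent $\eps\in{\rm End}(V)$ of rank $\delta\leq h$ such that, for an integer $c=c(p,g)$:
\begin{enumerate}
\item[{\rm (a)}] $p^c(1-\eps)$ lies in the image of the augmentation ideal of $\Z_p[\Ga]$;
\item[{\rm (b)}] if $\delta>0$, then $\eps Q$ has rank $\delta$ and its discriminant has valuation at most $\delta s+c$;
\item[{\rm (c)}] if $h=\delta=1$, then $p^cQ\subset\Z_p[\Ga]\,\eps Q$.
\end{enumerate}
\end{theo}

\section{The size of a lattice}

Until the end of \S4, $k=\kappa(C)$ is the function field of a smooth projective curve of genus $g$ over an algebraically closed field $\kappa$.

Let $S\subset C$ be a finite set, put $\chi=2g+|S|+1$, and choose a lift $(\mathcal C,\mathcal S)$ over $W(\kappa)$. We call $N$ {\em logarithmic} if it is the generic fibre of a convergent $F$-isocrystal with logarithmic poles along $S$ and nilpotent residues. The latter gives a vector bundle of degree 0 with a logarithmic connection on $\mathcal C[1/p]$. Let $r$ be its rank.

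Since $\mathcal C$ is a regular surface, a $k$-lattice $E$ determines a unique extension of this bundle to a vector bundle $\E$ on $\mathcal C$. It is a logarithmic crystal, and $FE$ corresponds to $F^*\E$. The degree of coherent sheaves on $C$ extends additively to coherent sheaves on $\mathcal C$ killed by a power of $p$.

\begin{prop}\label{size}
There is a unique real function $\|\cdot\|$ on lattices, the {\em size}, such that $\|FE\|=p\|E\|$ for all $E$, and $\|E'\|-\|E\|=\deg(\E/\E')$ for $k$-lattices $E'\subset E$. It satisfies
\[\|pE\|=\|E^\vee\|=\|E\|\geq0,\qquad\|E+E'\|+\|E\cap E'\|\leq\|E\|+\|E'\|.\]
For lattices in two isocrystals of ranks $r$ and $r'$ we have $\|E\oplus E'\|=\|E\|+\|E'\|$ and $\|E\otimes E'\|=r'\|E\|+r\|E'\|$.
\end{prop}

\begin{proof}
The second condition defines the size of $k$-lattices up to an additive constant. Since $F^*$ multiplies degrees by $p$, exactly one constant satisfies the first condition, which then extends the definition to all lattices. The formulae for duals, direct sums and tensor products hold up to an additive constant, and applying $F$ shows that it is zero. We have $\|pE\|=\|E\|$ because $\deg(\E/p)=0$.

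The bundle attached to $E\cap E'$ is $\E\cap\E'$. The bundle attached to $E+E'$ contains $\E+\E'$ with finite colength. This gives the inequality for sums and intersections.

If $p^mE\subset E'\subset E$, then $\E/\E'$ is a successive extension of $m$ quotients of $\E/p$, so its degree is at least $-O(m)$. Hence $p^j\|E\|=\|F^jE\|\geq-O(j)$, and so $\|E\|\geq0$.
\end{proof}

The following consequence is immediate.

\begin{lem}\label{sand}
If $E=E_1\cap(E_2+p^aF^{-n}E)$ with $n\geq1$, then $\|E\|\leq2(\|E_1\|+\|E_2\|)$. This applies when $E_2\subset E\subset E_1$ are graded and have the same components of non-zero slope.
\end{lem}

\begin{prop}\label{hull}
If $E^\sharp/E$ has length $l$, then $\|E^\sharp\|\leq(1+l)\|E\|+l(l+r)\chi$.
\end{prop}

\begin{proof}
Choose $j$ such that $E_0=F^jE$ is a $k$-lattice. By positivity of the size, a horizontal quotient bundle of $\E_0/p$ has degree at least $-\|E_0\|$. A step of the Harder--Narasimhan filtration is horizontal if the slope drops there by more than $\chi$. Therefore
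\[\mu_{\min}(\E_0/p)\geq-\|E_0\|-r\chi.\]

Let $\mathcal D$ be Berthelot's ring of differential operators of level $j$, with basis $\partial^{\langle n\rangle}=\lfloor n/p^j\rfloor!\,\partial^n/n!$. By Frobenius descent \cite[Th\'eor\`eme 2.3.6]{Ber00}, the $\mathcal D$-stable lattices are the images of $k$-lattices under $F^j$. So $F^jE^\sharp=\mathcal DE_0$. The operator $\partial^{\langle n+p^j\rangle}$ is a unit multiple of $\partial^{\langle p^j\rangle}\partial^{\langle n\rangle}$. Hence the chain $\mathcal D_{\leq ip^j}E_0$ stabilises as soon as two consecutive terms agree, and $\mathcal DE_0=\mathcal D_{\leq lp^j}E_0$.

Let $\mathcal G_n$ be the sheaf generated from $\E_0$ by the logarithmic operators of level $j$ and order at most $n$. Then $\mathcal G_n/\mathcal G_{n-1}$ is a torsion quotient of $\E_0\otimes\Omega^1_{\mathcal C}(\log\mathcal S)^{\otimes-n}$. The sheaf $\mathcal G_{lp^j}$ has finite colength in the bundle attached to $F^jE^\sharp$. It follows that
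\[\|E_0\|-\|F^jE^\sharp\|\geq l\,\bigl(\mu_{\min}(\E_0/p)-lp^j\chi\bigr).\]
Now divide by $p^j$.
\end{proof}

\begin{cor}\label{arak}
Suppose that $N$ has a non-degenerate symmetric form, and let $E$ be a $k$-lattice with $F^{-1}E\subset p^{-1}E$.
\begin{enumerate}
\item[{\rm (1)}] The $k$-lattices $E^{(n)}=(F^{-n}E)^\sharp$ satisfy $p^rE^{(n)}\subset FE^{(n)}\subset p^{-r}E^{(n)}$, and $\|E^{(n)}\|\leq c\chi$ for $n\gg0$.
\item[{\rm (2)}] There is a $k$-lattice $D$ with $p^rD\subset FD\subset p^{-r}D$, $pD^\vee\subset D\subset D^\vee$ and $\|D\|\leq c\chi$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) As $F$ preserves $k$-lattices, $E^{(n+j)}=(F^{-j}E^{(n)})^\sharp$. From $E^{(1)}\subset p^{-1}E$ we get $F^{-1}E^{(n)}\subset E^{(n+1)}\subset p^{-1}E^{(n)}$. Since $F$ preserves volumes, this gives the stated inclusions and shows that $E^{(n+j)}/F^{-j}E^{(n)}$ has length at most $rj$. Fix $j$ with $1+rj\leq p^j/2$. Proposition \ref{hull} gives $\|E^{(n+j)}\|\leq\frac12\|E^{(n)}\|+c\chi$, and (1) follows.

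(2) Start with an integral multiple $D$ of $E^{(n)}$. If $D^\vee/D$ has exponent $p^a$ with $a\geq2$, then $D'=D+p^{a-1}D^\vee$ is a larger integral $k$-lattice, satisfying the same inclusions with respect to $F$. Its dual is a multiple of $D\cap p^{a-1}D^\vee$, so $\|D'\|\leq\|D\|$ by Proposition \ref{size}. This is Watson's transformation, and we repeat it until $a\leq1$.
\end{proof}

If $N$ becomes logarithmic only on a finite Galois cover of $C$, we compute sizes and $\chi$ on that cover. All the statements above remain true for lattices over $k$. Passing to a further cover multiplies sizes by its degree.

\section{The Kuga--Satake construction}

Let $L={\rm E}_8^{\oplus4}\oplus{\rm U}^{\oplus2}$, of signature $(34,2)$. Let $\M$ be the smooth integral model over $\Z_{(p)}$ of the associated GSpin Shimura stack \cite{MP16}. A point $x\in\M(k)$ gives an abelian variety $A$ and self-dual lattices $L_\ell$ and $L_\cris$ of endomorphisms of its cohomology. It also gives the positive definite lattice $\La$ of special endomorphisms of $\ov A$. We write $\Delta(x)\geq1$ for the covolume of $\La$. We write $T_\ell\subset L_\ell$ and $T\subset L_\cris[1/p]$ for the orthogonal complements to $\La$, and $r$ for their rank. We say that $x$ has {\em finite height} if $L_\cris[1/p]$ has type $h$ for some $h$. Then $L_\cris$ is graded.

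\begin{prop}\label{KS}
Let $X/k$ be a non-isotrivial K3 surface of finite height. There is a non-constant $x\in\M(k)$ whose $T$ is that of \S{\rm1}, up to the sign of the form, and such that $\La\otimes\Z_p$ contains $\Ga$-invariant isotropic vectors $e,f$ with $(e,f)=1$.
\end{prop}

\begin{proof}
Choose a primitive polarisation, and embed the corresponding primitive K3 lattice into ${\rm E}_8^{\oplus3}\oplus{\rm U}^{\oplus2}$. The quasi-finite period map of \cite[\S5]{MP15} sends the orientation double cover of the moduli stack to the Shimura stack for ${\rm SO}(L)$. Let orientation-reversing isometries act on the fourth ${\rm E}_8$ by the reflection in a root. This gives a descent datum for the period map in characteristic 0. It extends over the smooth locus of the moduli stack, because isomorphism schemes are finite and unramified. So $X$ defines a $k$-point of the stack for ${\rm SO}(L)$. As $\M$ is a $\mu_2$-gerbe over this stack, the point lifts to $\M$ by Tsen's theorem.

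The claim about $T$ follows from \cite[Theorem 5.17]{MP15} and \cite[Theorem 3.1]{LS24}. We find $e$ and $f$ in ${\rm E}_7\otimes\Z_p$, the orthogonal complement to the root.
\end{proof}

\begin{prop}\label{isog}
Let $x\in\M(k)$ have finite height, and let $D$ be a self-dual graded $k$-lattice in $L_\cris[1/p]$. There are $x'\in\M(k)$ and a $p$-power quasi-isogeny $A\to A'$, respecting the tensors, which identifies $L'_\cris$ with $D$. We have $\La'[1/p]=\La[1/p]$ and $\La'\otimes\Z_p=(\La\otimes\Q_p)\cap D$.
\end{prop}

\begin{proof}
Over a Cohen ring of $k^\s$, write $D=\theta L_\cris$ with $\theta\in{\rm GSpin}$. Let $\mathbb D$ be the Dieudonn\'e crystal of $A$. The lattice $\theta\mathbb D$ is determined by $D$ up to a power of $p$, so it is $\Ga$-stable. It is $\nabla$-stable, because $D$ is, and because the logarithmic derivative of the spinor norm of $\theta$ is integral. Since $D$ is graded, $D$ and $FD$ are in relative position $(1,0,\ldots,0,-1)$. So $\theta$ lies in the affine Deligne--Lusztig set, and $\theta\mathbb D$ is a Dieudonn\'e crystal over $k$. By \cite[Main Theorem 1]{dJ95} it defines $A'$ over $k$.

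The map from $\M$ to the Siegel stack is finite and unramified. By \cite[Proposition 1.4.4, Corollary 1.3.11]{Kis17}, $\ov{A'}$ lifts uniquely to a point of $\M$ with the tensors transported from $x$. These results are stated over $\ov\F_p$, and extend to $\bar k$ by spreading out. The lift is defined over $k^\s$ by unramifiedness, and descends to $k$ by uniqueness.
\end{proof}

Fix a prime $\ell>37$ different from $p$. Let $\M_j$ be the scheme with full level $\ell^j$ structure, and let $\ov\M_j$ be a smooth projective toroidal compactification \cite{MP19}. Let $\omega$ be the Hodge line bundle, so that $\omega^{-1}$ is a quotient of the logarithmic de Rham realisation of $L$.

A point $x\in\M(k)$ gives a connected Galois cover $C_1\to C$, with group $G_1$ of bounded order, and an equivariant map $C_1\to\ov\M_1$. Let $d(x)$ be the degree of $\omega$ on $C_1$. The points of $C_1$ mapping to the boundary are the {\em cusps}. Let $G_0\subset G_1$ be the subgroup acting trivially on $T_\ell/\ell$, and put $C_T=C_1/G_0$. From now on $\chi$ refers to $C_T$ and its cusps.

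For $z\in C_1$ with uniformiser $u$, put $i_z(\gamma)={\rm ord}_z(\gamma u-u)$ if $\gamma\neq1$ fixes $z$, and $i_z(\gamma)=0$ if it does not. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\chi\leq c\,(1+a),\qquad a:=\#\{\text{cusps}\}+\sum_{z\in C_1}\max_{\gamma\notin G_0}i_z(\gamma).
\end{equation}
The covers $C_1$ and $C_T$, and the numbers $\chi$ and $a$, are unchanged by $p$-isogenies.

\begin{lem}\label{deg}
Let $x$ have finite height. Then $T$ is logarithmic on $C_T$. We have $d(x)\leq\|L_\cris\|\leq c\|E\|$ for every good lattice $E$ of $T$ contained in $L_\cris$, where $\|L_\cris\|$ is computed on $C_1$.
\end{lem}

\begin{proof}
The abelian variety $A$ is semistable on $C_1$, and $L_\cris$ extends to a logarithmic crystal there \cite{KT03,MP19}. Let $\gamma\in G_0$ fix $z$. The semisimple part of the corresponding local monodromy has finite order and is trivial on $T_\ell/\ell$, hence on $T_\ell$. So it lies in the even Clifford algebra of $\La\otimes\Q_\ell$. It is induced by an automorphism of the semi-abelian fibre at $z$, so it lies in the even Clifford algebra of $\La\otimes\Q$. Twisting $A$ by this finite group of quasi-isogenies makes it semistable over the local field of $C_T$, and does not change $T$. So $T$ has unipotent local monodromy on $C_T$, trivial outside the cusps. It is logarithmic by \cite[Theorem 6.4.5]{Ked07}.

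The bundle $F^*\omega^{-1}$ is a horizontal quotient of $F^*L_\cris/p$, so $p\,d(x)\leq\|FL_\cris\|$. Finally, $L_\cris$ lies between $E\oplus\La$ and its dual, and $\|\La\|=0$. Apply Lemma \ref{sand}.
\end{proof}

\begin{lem}\label{north}
For non-constant $x$ of finite height, $\Delta(x)$ is bounded in terms of $p$ and $d(x)$.
\end{lem}

\begin{proof}
Since $\omega$ is ample on the minimal compactification \cite{MP19}, the image curves of bounded degree form a bounded family. By Noetherian induction, it suffices to consider a smooth family of geometrically connected curves $\mathcal Y\to P$ over an $\F_p$-variety, with a map to $\M_1$ that is non-constant and generically of finite height on each fibre. We are free to replace $P$ by a dense open subset of a finite cover. So we can assume that the sections of $L_\ell\otimes\Q$ over the geometric fibres form a lisse sheaf $\mathcal F$ on $P$. The special lattice of each fibre lies in the stalk of $\mathcal F$ and contains the special lattice of the generic fibre. It is therefore enough to show that the latter spans $\mathcal F$.

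Let $b\in P$ be closed. The Frobenius polynomials of $L_\ell$ and $L_\cris$ agree and are rational \cite[Corollary 2.3.1]{Kis17}. By the theory of weights (for isocrystals see \cite{Ked06}), the Frobenius eigenvalues on $\mathcal F_b$ can be read off from the poles of their common $L$-function on $\mathcal Y_b$. Hence this set of eigenvalues is stable under ${\rm Gal}(\ov\Q/\Q)$. It is also the set of eigenvalues on the constant part of $L_\cris[1/p]$.

This constant part is an orthogonal summand, by semisimplicity \cite{Pal22}. If it were not unit-root, its complement would be. The slope decomposition would then be a decomposition of logarithmic isocrystals. The relations $F^hE_\lambda=p^{h\lambda}E_\lambda$ for the components of $L_\cris$ would give $\|L_\cris\|=0$. By Lemma \ref{deg} the map would be constant on $\mathcal Y_b$, which is false.

So the eigenvalues have absolute value 1 at all places and are roots of unity. Frobenius is semisimple and trivial modulo $\ell$, so it acts trivially on $\mathcal F_b$. Thus $\mathcal F$ is constant. We conclude by the Tate theorem for special endomorphisms over finitely generated fields \cite[\S6]{MP15}.
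\end{proof}

\section{Special divisors}

Fix $x\in\M(k)$, and let $C_j\to\ov\M_j$ be a tower of connected covers above $C_1$. We choose the fans to contain the rays determined by the cusps, so that $C_j$ meets the boundary only in strata of codimension one. Along such a stratum $D$, the completion of $\ov\M_j$ is that of the zero section of a line bundle on $D$ \cite[Theorem 4.1.5]{MP19}. The completed local ring at a point of $D$ is thus $R[[q]]$, where $R$ is the completed local ring of $D$. A deck transformation fixing the point preserves $R$ and multiplies $q$ by a unit of $R$.

Let $\mu\subset L[1/\ell]$ be a finite union of cosets of some $\ell^nL$. For $j$ large and $m>0$, let $Z(m,\mu)\to\M_j$ be the scheme of special quasi-endomorphisms $v$, integral away from $\ell$, that lie in $\mu$ and satisfy $(v,v)=2m$. It is finite and unramified over $\M_j$, flat over $\Z_{(p)}$, and \'etale locally a sum of Cartier divisors with conormal bundle $\omega$ \cite[\S\S6--7]{HMP20}. Let $\ov Z(m,\mu)$ be the closure of this divisor.

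\begin{lem}\label{bdry}
{\rm (1)} In $R[[q]]$ the divisor $\ov Z=\ov Z(m,\mu)$ is defined by an element of $R$.

{\rm (2)} If $\mu$ is a single coset of $\ell^nL$ with $n\gg0$, then $\mathcal O(\ov Z)|_{\ov Z}\cong\omega^{-1}$ away from the strata of codimension at least two.
\end{lem}

\begin{proof}
Over $\mathbb C$, a branch that reaches $D$ is given by a vector $v$ killed by the logarithm $N$ of the monodromy around $D$. It is stable under $\exp(\mathbb CN)$, which rescales $q$. A local equation is $(w,v)$, where $w$ is a local generator of $\omega$.

The scheme $\ov Z$ is the image of toroidal compactifications of smaller Shimura varieties. Their boundaries are flat over $\Z_{(p)}$ for any level at $p$ \cite[Theorem 4.1.5]{MP19}. So $\ov Z$ contains no component of $D_{\F_p}$. If $\varphi(q)$ is a local equation of $\ov Z$, then $p\nmid\varphi(0)$, while $\varphi(0)$ divides $\varphi$ in $R[1/p][[q]]$. Hence $\varphi/\varphi(0)$ is a unit of $R[[q]]$, proving (1).

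For (2), the map $Z(m,\mu)\to\M_j$ is a closed immersion, since distinct vectors of given norm in a definite lattice are not congruent modulo a high power of $\ell$. Over $\mathbb C$, the isomorphism of $\omega$ with the conormal bundle is $w\mapsto(w,v)$, so it extends to the boundary in characteristic 0. What remains has codimension two in the Cohen--Macaulay scheme $\ov Z$.
\end{proof}

We use the following form of the modularity theorem of Garc\'ia \cite[Theorem 1.2]{Gar}, see also \cite[Theorem 1.2]{EGT}.

\begin{theo}\label{mod}
Let $L'\subset L$ have $\ell$-power index, let $j$ be large, and let $t>0$. For $\mu=L'$ or $L'^\vee$ there are numbers $b_D(\mu,t)\geq0$ such that the numerical classes
\[\Theta(\mu,t)=-[\omega]+\sum_{m>0}e^{-2\pi mt}[\ov Z(m,\mu)]+\sum_Db_D(\mu,t)[D]\]
on $\ov\M_{j,\mathbb C}$ satisfy
\begin{equation}\label{S}
\Theta(L',t)+t^{-18}[L:L']^{-1}\,\Theta(L'^\vee,1/t)=0.
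\end{equation}
If the monodromy logarithm of $D$ is $N=w\,v_1\wedge v_2$, where $v_1,v_2$ is a basis of a primitive isotropic plane in $L'$, then $b_D(L',t)\geq|w|/(4\pi t)$. If $N=v\wedge\lambda$, where $v\in L'$ is primitive isotropic and $(\lambda,\lambda)<0$, then $b_D(L',t)\geq|2(\lambda,\lambda)/t|^{1/2}/(4\pi)$.
\end{theo}

Indeed, the cited theorem says that the degrees on a curve, with explicit boundary terms, form a modular form of weight 18 for the Weil representation of $L'$. Identity \eqref{S} is its transformation under $\tau\mapsto-1/\tau$ on the imaginary axis, tested on very general complete intersection curves. There the boundary terms are series with positive terms, and the lower bounds are the terms of the zero vector. By specialisation, \eqref{S} can also be evaluated on curves in characteristic $p$.

Let $z\in C_1$, and fix compatible points of the $C_j$ above it. A non-zero $v\in L_\ell[1/\ell]$ has {\em contact at least $n$} at $z$ if, for every coset $\mu\ni v$, the equation of $\ov Z((v,v)/2,\mu)$ vanishes along the curve to order at least $n$ in the uniformiser $u$ of $C_1$. If $z$ is not a cusp, this means that $v$ is special at $z$ and deforms modulo $u^n$.

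\begin{prop}\label{theta}
For each $z$ in a finite subset of $C_1$, let $\La\subset\Sigma_z\subset L_\ell$ be a positive definite lattice such that the non-zero elements of $\Sigma_z[1/\ell]$ have contact at least $n_z$ at $z$. Let $v'$ be the projection of $v$ orthogonal to $\La$, and put $t=\Delta(x)^{-2/r}$. Then
\[\frac{\#\{\text{\rm cusps}\}}{c\sqrt t}+\sum_zn_z\Bigl(\sum_{0\neq v\in\Sigma_z\cap\La^\perp}e^{-\pi t(v,v)}+\sum_{0\neq v\in\Sigma_z/\La}e^{-\pi(v',v')/t}\Bigr)\leq2\,d(x).\]
\end{prop}

\begin{proof}
Use the level structure to identify $L_\ell$ with $L\otimes\Z_\ell$. Let $L_n\subset L$ be the sublattice of $\ell$-power index with completion $T_\ell+\ell^nL_\ell$. Its index is $\ell^{n(36-r)}$, and its dual has completion $L_\ell+\ell^{-n}\La$. We evaluate \eqref{S} for $L'=L_n$ on $C_j$, and divide by the degree of $C_j\to C_1$.

To compute the degree of $\ov Z(m,\mu)$ we can raise the level and split $\mu$ into small cosets. By Lemma \ref{bdry}(2), each vector of norm $2m$ in $\La[1/\ell]\cap\mu$ contributes $-d(x)$, just as the zero vector does. The remaining summands meet the curve properly. They contribute at least $n_z$ at $z$ for each other vector of norm $2m$ in $\Sigma_z[1/\ell]\cap\mu$.

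At a cusp of $C_1$ the monodromy logarithm $N$ is non-zero, and $\exp N$ preserves $L$. Its image lies in $T_\ell\otimes\Q$, so it has the same intersection with $L_n$ as with $L$. The bounds in Theorem \ref{mod} are homogeneous in $N$, and $t\leq1$. So each cusp contributes at least $1/(c\sqrt t)$ to the degree of $\Theta(L_n,t)$. We discard all other non-negative terms.

Now let $n\to\infty$. The lattice $L_n$ contains $\Sigma_z\cap\La^\perp$, and the theta series of $\La\cap L_n$ tends to 1. The lattice $L_n^\vee$ contains the disjoint cosets $v+\ell^{-n}\La$ for $v\in\Sigma_z/\La$. Only the zero coset meets $\La[1/\ell]$, and it equals $L_n^\vee\cap\La[1/\ell]$. The corresponding Riemann sums satisfy
\[t^{-18}\ell^{-n(36-r)}\sum_{w\in v+\ell^{-n}\La}e^{-\pi(w,w)/t}\ \longrightarrow\ \frac{t^{-r/2}}{\Delta(x)}\,e^{-\pi(v',v')/t}=e^{-\pi(v',v')/t}.\]
So the negative terms add up to $-2d(x)$ in the limit, and the inequality follows.
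\end{proof}

We next construct the lattices $\Sigma_z$ at ramification points. If $\gamma$ acts on a lattice and $\Psi$ is a cyclotomic polynomial, a subscript $\Psi$ denotes the kernel of $\Psi(\gamma)$.

\begin{lem}\label{fix}
Let $i=i_z(\gamma)\geq1$, with $i\geq2$ if $z$ is a cusp. Then $\gamma$ lifts to an isometry of $L_\ell$, of order prime to $\ell$, that preserves $\La$. There is a $\gamma$-stable integral lattice $\Sigma_z$ as in Proposition \ref{theta}, with $n_z\geq i/c$, such that for all $\Psi$ with at most one exception, $\Sigma_{z,\Psi}$ has the same rank as $L_{\ell,\Psi}$ and covolume at most $c$.
\end{lem}

\begin{proof}
Let $Y\subset\M_{1,\F_p}$ be the fixed scheme of $\gamma$. We first prove the last property for the special lattice $\Sigma$ of any geometric point of $Y$.

An $\ov\F_p$-point of $Y$ lifts to characteristic 0 up to isogeny, together with its automorphism $\gamma$ \cite[Theorem 2.2.3, Corollary 2.2.5]{Kis17}. There $\gamma$ is a rational Hodge isometry in dimension 36, so its order is prime to $\ell$. The kernel of $\Psi(\gamma)$ consists of Hodge classes, unless $\Psi$ vanishes at the eigenvalue of $\gamma$ on the Hodge line. For the other $\Psi$, the lattice $\Sigma_\Psi$ therefore has full rank. Its discriminant is bounded away from $p$, because $L$ is unimodular and $\gamma$ has bounded order. At $p$, it is the lattice of $F$-invariants of the isoclinic crystal $L_{\cris,\Psi}$. This crystal has bounded discriminant and is stable under $pF^{\pm1}$, so the invariants span a sublattice of bounded index \cite{RZ99}. Hence $\Sigma_\Psi$ is generated by vectors of bounded norm. Our condition is thus constructible on $Y$, and so it holds at all points.

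Suppose that $z$ is not a cusp. Then the arc of $C_1$ at $z$ lies in $Y$ modulo $u^i$. The number of geometric branches of $Y$ at a point and the nilpotency index of its nilradical are uniformly bounded. So the arc lies in one reduced branch modulo $u^{n_z}$, for some $n_z\geq i/c$. Since special divisors are finite and unramified, the special endomorphisms at the generic point of this branch extend over the whole branch. We take for $\Sigma_z$ the lattice of special endomorphisms at $z$ that deform modulo $u^{n_z}$.

If $z$ is a cusp, consider its arc $\phi\colon R[[q]]\to\kappa[[u]]$. Define $\tilde\phi\colon R[[q]]\to\kappa((q))[[u]]$ to be $\phi$ on $R$ and to send $q$ to $q$. This is an arc in $\M_1$. By Lemma \ref{bdry}(1) it has the same contact as $\phi$ with all special divisors at all levels. In particular it has the same generic special lattice $\La$. Write $\gamma q=wq$ with $w\in R^\times$. Then $\phi(w)=\gamma(\phi(q))/\phi(q)\equiv1\bmod u^{i-1}$. The arc $\tilde\phi$ is equivariant for the automorphism $(u,q)\mapsto(\gamma u,\phi(w)q)$, which is trivial modulo $u^{i-1}$. So the previous paragraph applies to $\tilde\phi$.
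\end{proof}

\begin{prop}\label{lower}
Let $x_1,x_2\in\M(k)$ be $p$-isogenous non-constant points of finite height. Suppose that $\La_1\otimes\Z_p$ and $\La_2\otimes\Z_p$ have the same intersection with $f^\perp$, for some $\Ga$-invariant vector $f$, and that
\[\Delta(x_1)\geq p^m,\qquad\Delta(x_2)\geq p^m\Delta(x_1),\qquad d(x_1),\,d(x_2)\leq b\chi.\]
Then $m$ is bounded in terms of $b$, $p$ and $g$.
\end{prop}

\begin{proof}
At each $z$ choose $\gamma\notin G_0$ maximising $i_z(\gamma)$, and suppose that Lemma \ref{fix} applies. For either of the two points, let $r_\Psi$ be the rank of $T_{\ell,\Psi}$ and put
\[\varrho_\Psi=\covol(\La_\Psi)\,\Delta^{-r_\Psi/r}=\covol(\La_\Psi)\,t^{r_\Psi/2}.\]
The numbers $r_\Psi$ are determined by the action of $\gamma$ on $T_\ell/\ell$, so they are the same for $x_1$ and $x_2$.

Poisson summation gives $\sum_{v\in A}e^{-\pi t(v,v)}\geq t^{-n/2}/\covol(A)$ for a Euclidean lattice $A$ of rank $n$. Let $\Psi$ be non-exceptional. Then $\Sigma_{z,\Psi}\cap\La^\perp$ has covolume at most $c\cdot\covol(\La_\Psi)$. The projection of $\Sigma_{z,\Psi}/\La_\Psi$, counted with multiplicity, has covolume at most $c/\covol(\La_\Psi)$. Hence $z$ contributes at least
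\begin{equation}\label{loc}
c^{-1}i_z(\gamma)\bigl(c^{-1}\max(\varrho_\Psi,\varrho_\Psi^{-1})-1\bigr)
\end{equation}
to the sum in Proposition \ref{theta}.

Since $\gamma\notin G_0$, there is $\Psi_0$ with $\Psi_0(1)\neq0$ and $r_{\Psi_0}>0$. The lattice $\La_{\Psi_0}$ is orthogonal to $f$, so it is the same for both points. The two values of $\varrho_{\Psi_0}$ thus differ by a factor of at least $p^{m/r}$. For one of the two points, $|\log\varrho_{\Psi_0}|\geq(m/2r)\log p$. But $\sum_\Psi\log\varrho_\Psi$ is bounded, because $\bigoplus\La_\Psi$ has bounded index in $\La$. So $|\log\varrho_\Psi|\geq m/c-c$ for at least two $\Psi$, and one of these is non-exceptional.

Add the inequalities of Proposition \ref{theta} for $x_1$ and $x_2$. Using \eqref{loc} and $t^{-1/2}\geq p^{m/r}$, we obtain
\[a\,\psi(m)\leq4b\chi\leq cb\,(1+a),\]
where $a$ is as in \eqref{RH} and $\psi(m)\to\infty$ as $m\to\infty$. If $m$ is large, this forces $a=0$. Then $d(x_1)\leq cb$, and Lemma \ref{north} bounds $\Delta(x_1)$, hence $m$.
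\end{proof}

\section{Limits of $F$-isocrystals}

Consider a sequence of function fields $k_i$, each with a Galois cover of its curve, a finite set of points on the cover, and the resulting number $\chi_i$. Fix a non-principal ultrafilter, to which ``almost all'' and all limits refer. Let $K$ be the ultraproduct of the $k_i$. It has a $p$-basis with one element.

An {\em admissible sequence} consists of $F$-isocrystals $N_i$ over $k_i$ of fixed rank, logarithmic on the given covers, and $k_i$-lattices $E_i$ such that
\[p^bE_i\subset FE_i\subset p^{-b}E_i,\qquad\|E_i\|\leq b\chi_i\]
for some fixed $b$. Admissible sequences are stable under direct sums, tensor products and duals. The inverse limit over $n$ of the ultraproducts of $E_i/p^n$ is a $K$-lattice $E$ in an $F$-isocrystal $N$ over $K$.

Each lattice $E'$ in $N$ is the limit of lattices $E'_i$ at bounded distance from $E_i$, which are well defined for almost all $i$. This correspondence respects sums, intersections, duals, $F$ and hulls. By \cite{RZ99}, the slope projectors of $N_i$ have bounded denominators on $E_i$, so slope decompositions pass to the limit. Modulo any fixed power of $p$, the Galois group of $K$ acts on the part of slope 0 through the same finite group as the Galois group of $k_i$, for almost all $i$.

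We put $\|E'\|=\lim\|E'_i\|/\chi_i\in[0,\infty]$. The identities and inequalities for sizes in Proposition \ref{size}, Lemma \ref{sand} and Proposition \ref{hull} pass to the limit, with $\chi=1$.

A lattice is {\em split} if it is the sum of its isoclinic components $E_\lambda$, and $F^nE_\lambda=p^{n\lambda}E_\lambda$ for some $n\geq1$ and all $\lambda$.

\begin{lem}\label{fin}
Every split lattice $E'$ in $N$ has finite size.
\end{lem}

\begin{proof}
Choose $n$ as in the definition, with $p^n$ larger than the rank $r$. Put $\Phi_\lambda=p^{n\lambda}F^{-n}$ and $D_\lambda=p^a(\Phi_\lambda^{2a}E+\Phi_\lambda^{-2a}E)$. For $a\gg0$, the projection of $D_\lambda$ to slope $\lambda$ lies in $E'_\lambda$, and $D_\lambda$ contains all other components of $E'$ and of $\Phi_\lambda E'$. Hence $E'=\bigcap_\lambda(\Phi_\lambda E'+D_\lambda)$. For almost all $i$ we obtain $\|E'_i\|\leq rp^{-n}\|E'_i\|+O(\chi_i)$.
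\end{proof}

So we can take $E$ to be a split $K$-lattice. For a sub-$F$-isocrystal $P$ of $N$ over $K^\perf$, put $E[P,m]=E+p^{-m}(P\cap E)$. We call $P$ {\em moderate} if the sizes of these lattices are bounded independently of $m\geq0$.

\begin{lem}\label{moder}
This notion does not depend on the lattice $E$ of finite size. Moderate subobjects are stable under sums, intersections, annihilators, direct sums, tensor products, projections $N\oplus N'\to N$, and hulls. The graph of the limit of a bounded sequence of morphisms of logarithmic $F$-isocrystals is moderate.
\end{lem}

\begin{proof}
If $p^bE\subset E'\subset p^{-b}E$, then
\begin{equation}\label{ch}
E'[P,m]=p^{-m}E'\cap(E'+p^bE[P,m+2b]),
\end{equation}
which proves the first claim. For some $a$ independent of $m$ we have
\begin{gather*}
E[P+P',m]=p^{-m}E\cap(E[P,m+a]+E[P',m+a]),\\
E^\vee[P^\perp,m]=p^{-m}E[P,m]^\vee,\qquad(E\otimes E')[P\otimes N',m]=E[P,m]\otimes E'.
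\end{gather*}
Together with the additivity of sizes, these formulae deal with all the operations except hulls. A graph is carried to $N\oplus0$ by an automorphism of the sequence $N_i\oplus N'_i$, so it is moderate.

For some $a$ we have $E[P^\sharp,m]=p^{-m}E\cap E[P,m+a]^\sharp$. By Proposition \ref{hull}, the size $\beta_m$ of this lattice is $O(m^2)$. On the other hand, \eqref{ch} with $E'=FE$ gives $p\beta_m\leq\beta_{m+2b}+2p\|E\|$. If some $\beta_m$ exceeded $2p\|E\|/(p-1)$, the sequence would grow exponentially. So it is bounded.
\end{proof}

Let $\mathcal T$ be the category of quotients $N_1/N_2$, where $N_2\subset N_1$ are moderate subobjects, defined over $K$, of the limit of an admissible sequence. Its morphisms are the morphisms of $F$-isocrystals whose graphs have moderate inverse image. By Lemma \ref{moder}, $\mathcal T$ is a Tannakian category over $\Q_p$. The next result is the analogue for $\mathcal T$ of the theorem on $\dagger$-hulls in \cite{DA23}, in dual form.

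\begin{prop}\label{top}
Let $Y\in\mathcal T$, and let $P$ be a subobject over $K^\perf$ of the part of $Y$ of maximal slope $\lambda$. Then $P^\sharp$ is a subobject of $Y$ in $\mathcal T$, and its part of slope $\lambda$ is $P$.
\end{prop}

\begin{proof}
Write $Y=N_1/N_2$, and let $P'\subset N_1$ be the inverse image of $P$. With $\Phi_\lambda$ as above,
\[E[P',m]=E[N_1,m]\cap\bigl(E[N_2,m]+\Phi_\lambda E[P',m]\bigr).\]
Indeed, in slopes above $\lambda$ we have $N_1=N_2$. In slope $\lambda$ the operator $\Phi_\lambda$ preserves the lattice. In slopes below $\lambda$ it contracts, and $P'=N_2$. By Lemma \ref{sand}, $P'$ is moderate, and then so is its hull. The last claim holds because $P+Y_{<\lambda}$ is defined over $K$.
\end{proof}

Let $\Omega$ be an algebraic closure of $W(\ov K)[1/p]$. For $Y\in\mathcal T$ of type $h$, let $G\subset{\rm GL}(Y_\Omega)$ be its Tannaka group in $\mathcal T$. Let $Z\subset G$ be its Tannaka group as an $F$-isocrystal over $K^\perf$. The group $Z$ acts on $Y_{0,\Omega}=V(Y)\otimes\Omega$ through the Zariski closure of the Galois image. It has a central cocharacter $\nu$ with weights $-1,0,1$ on $Y_-,Y_0,Y_+$. Let $\mathfrak g_n\subset{\rm Lie}(G)$ be the weight spaces of $\nu$.

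\begin{prop}\label{para}
The group $Z$ is the centraliser of $\nu$ in $G$, and $G=G^\circ Z$.
\end{prop}

\begin{proof}
Let $\mathsf L={\rm GL}(Y_-)\times{\rm GL}(Y_0)\times{\rm GL}(Y_+)$. Then $Z$ is the stabiliser in $\mathsf L$ of all subobjects $P$ of the isoclinic objects $Y^\tau$ attached to representations $\tau$ of $\mathsf L$. Put $\theta=\det Y_+\otimes(\det Y_-)^{-1}$. By highest weight theory, for $n\gg0$ the object $Y^\tau\otimes\theta^n$ is the part of maximal slope of an object of $\mathcal T$ attached to a representation of ${\rm GL}(Y)$. By Proposition \ref{top}, $P\otimes\theta^n$ is a weight space of $\nu$ in a $G$-stable subspace. So the centraliser of $\nu$ in $G$ stabilises $P$, which gives the first claim.

The objects on which $G^\circ$ acts trivially are unit-root. By Proposition \ref{top} all their subobjects over $K^\perf$ belong to $\mathcal T$. Hence $Z$ surjects onto $G/G^\circ$.
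\end{proof}

\begin{prop}\label{mult}
Suppose that no simple subquotient of $Y$ in $\mathcal T$ is the trivial $F$-isocrystal. Let $\delta$ be the multiplicity of the trivial representation among the composition factors of $V(Y)$. Then $\delta\leq h$.

If $\delta>0$, then a single simple subquotient $Y'$ contains $Y_+$, $Y_-$ and all the trivial factors. Moreover, $V(Y')$ is semisimple, and $\mathfrak g_1v\neq0$ for every non-zero invariant $v\in V(Y')$.
\end{prop}

\begin{proof}
Let $Y'$ be a simple subquotient. If it is unit-root, then $V(Y')$ is irreducible by Proposition \ref{top}, and it is non-trivial by assumption.

Otherwise, $G$ acts on $Y'_\Omega$ through a reductive group. By Proposition \ref{para} the image of $Z^\circ$ is a Levi subgroup, so $V(Y')$ is semisimple. Write $Y'_\Omega$ as a sum of irreducible $G^\circ$-modules $U$. Since $G=G^\circ Z$, those on which $\nu$ is trivial span the largest $G$-stable subspace of weight zero. This subspace comes from a subobject of $Y'$, so it is zero.

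Let $v\neq0$ be a $Z^\circ$-invariant vector of some $U$. It is not fixed by a parabolic subgroup, since $U$ is non-trivial. So $\mathfrak g_1v\neq0$ and $\mathfrak g_{-1}v\neq0$, and both weights $\pm1$ occur in $U$. We also get an injection $U^{Z^\circ}\to{\rm Hom}_{Z^\circ}(\bar{\mathfrak g}_1,U_1)$, where $\bar{\mathfrak g}_1$ is the image of $\mathfrak g_1$ in ${\rm End}(Y'_\Omega)$. The top weight space $U_1$ is an irreducible $Z^\circ$-module. The module $\bar{\mathfrak g}_1$ is multiplicity-free, because root spaces are lines. Hence $\dim U^{Z^\circ}\leq1$. At most $h=\dim Y_+$ of the modules $U$ have $U_1\neq0$. Finally, $Y_+$ and $Y_-$ are simple, so each occurs in only one simple subquotient.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{key}]
If the theorem is false, there is a sequence $X_i/k_i$, with fixed $p,g,h,r$, such that it fails for $X_i$ with $c=i$. We show that it holds for almost all $i$ with a constant independent of $i$.

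Let $x_i\in\M(k_i)$ be given by Proposition \ref{KS}. By Lemma \ref{deg} and Corollary \ref{arak}(2), the $T_i$ carry lattices forming an admissible sequence for the covers $C_{T_i}$. The limit $T\in\mathcal T$ has type $h$ and a non-degenerate symmetric form. Choose a good $K$-lattice $E\subset T$. It has finite size by Lemma \ref{fin}. Let $c_0$ be the length of $E^\vee/E$.

\medskip
{\em Step 1: $T$ has no trivial simple subquotient in $\mathcal T$.}
If $I_1$ is a maximal isotropic subobject, then $I_1^\perp/I_1$ is semisimple and $T/I_1^\perp$ is dual to $I_1$. So a trivial subquotient would give subobjects $I\subset P\subset I^\perp$ with $P/I$ trivial of rank one. Choose $\alpha\in V(P)$ in $E\otimes W(\ov K)$ that generates $(P\cap E)/(I\cap E)$. For an even integer $n>0$ put
\begin{align*}
E_n&=p^{-n}(I\cap E)+(I^\perp\cap E)+p^nE,\\
E'_n&=\{v\in E_n:(v,\alpha)\equiv0\bmod p^n\}.
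\end{align*}
These are good $K$-lattices, and $E_n^\vee/E_n$ has length $c_0$. Their sizes are bounded independently of $n$, because
\[E_n=p^nE[I,2n]+p^nE[I^\perp,n],\qquad E_n'^{\,\vee}=E_n^\vee+p^nE[P,2n].\]
The vector $\alpha$ is primitive in $E_n$. Since $I\cap E\subset p^nE_n$, its class modulo $p^nE_n$ is defined over $K$ and horizontal. For almost all $i$ we obtain lattices and a vector $\alpha\in V_i$ with the same properties over $k_i$. Fix such an $i$ and drop it from the notation.

Choose $j\in\Z$ such that $F^jL_\cris$ and $E_n$ have the same components of non-zero slope. Put
\[D=E_n+\{v\in F^jL_\cris:(v,E_n)\text{ is integral}\}.\]
This is a self-dual graded lattice containing the vectors $e,f$ of Proposition \ref{KS}. For $b\gg0$ it lies between $E_n\oplus p^b\La$ and its dual. Their quotient is a unit-root torsion crystal, so $D$ is a $k$-lattice.

We now twist $D$ by $\alpha$, as one twists a K3 crystal by a $B$-field \cite{BL}. For $0\leq m\leq n$ put $\beta=p^{-m}\alpha$, and let $D_m$ be the image of $D$ under the isometry
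\[\tau_\beta(v)=v+(v,f)\beta-(v,\beta)f-\tfrac12(\beta,\beta)(v,f)f.\]
It is self-dual and graded, contains $E'_n$, and depends only on $\beta$ modulo $E_n$. This class has a representative over $O$ whose derivative lies in $E_n$, so $D_m$ is a $k$-lattice. Proposition \ref{isog} gives points $y_m\in\M(k)$ corresponding to the $D_m$. By Lemma \ref{deg}, $d(y_m)/\chi$ is bounded independently of $m$ and $n$.

The special lattice of $y_m$ at $p$ consists of those $\lambda\in\La\otimes\Q_p$ for which
\[\lambda-(\lambda,f)\beta-\tfrac12(\beta,\beta)(\lambda,f)f\in D.\]
Its intersection with $f^\perp$ does not depend on $m$. The values of $(\lambda,f)$ form an ideal $p^{m'}\Z_p$. This ideal contains $p^m$. Conversely, each value satisfies $(\lambda,f)\beta\in E_n^\vee$, so $m-c_0\leq m'\leq m$. We have $\Delta(y_m)=p^{m'}\Delta(y_0)$. For large $n$, the points $y_{n/2}$ and $y_n$ contradict Proposition \ref{lower}.

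\medskip
{\em Step 2: the idempotent.}
By Step 1, Proposition \ref{mult} applies to $T$ and gives $\delta\leq h$. By the Jacobson density theorem, the augmentation ideal of the group ring of the Galois group of $K$ contains an element $\xi$ that is invertible on all non-trivial composition factors of $V(T)$. Multiplying by its adjoint, we can assume that $\xi$ is self-adjoint.

Write $\xi$ as a limit of self-adjoint elements $\xi_i$ of the augmentation ideals over $k_i$. By Hensel's lemma, the characteristic polynomial of $\xi_i$ is a product of two factors. One tends to the monomial of degree $\delta$, and the other tends to a polynomial with non-zero constant term. Let $\eps_i$ be the projector attached to the first factor. It is orthogonal of rank $\delta$. Moreover, $1-\eps_i$ is a polynomial in $\xi_i$ with no constant term and with bounded denominators. This proves (a). Let $\eps$ be the limit of the $\eps_i$.

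\medskip
{\em Step 3: proof of\/ {\rm(b)}.}
Let $\delta>0$. Let $E_i$ be the good lattices with limit $E$, and define $Q'_i$ from $E_{i,+}$ as $Q_i$ is defined from $H_{i,+}$. By Propositions \ref{top} and \ref{mult}, $T_+^\sharp$ is an object of $\mathcal T$ that contains all the trivial factors of $V(T)$. So it contains $\eps V(T)$. By Nakayama's lemma, $\eps_iQ'_i$ spans a submodule of bounded colength in $\eps_iE_{i,0}$ for almost all $i$. As the form on $\eps V(T)$ is non-degenerate, $\eps_iQ'_i$ has bounded discriminant.

Choose $a_i$ with $p^{a_i+1}E_{i,+}\subset H_{i,+}\subset p^{a_i}E_{i,+}$. Then
\[s_i\geq2a_i,\qquad p^{a_i+1}Q'_i\subset Q_i\subset p^{a_i}Q'_i,\]
and (b) follows. We also see that it is enough to prove (c) for $Q'_i$.

\medskip
{\em Step 4: proof of\/ {\rm(c)}.}
Let $h=\delta=1$. Part of $Q'_i$ may tend to zero in $E$, so we take a second limit. For $n$ large in terms of $i$, Corollary \ref{arak}(1) shows that the lattices
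\[\tilde E_i=p^nE_i^{(n)}=(E_{i,+}\oplus p^nE_{i,0}\oplus p^{2n}E_{i,-})^\sharp\]
form an admissible sequence. They lie between $E_{i,+}^\sharp$ and $E_{i,+}^\sharp+p^nE_i$, so $E_{i,+}^\sharp$ is saturated in $\tilde E_i$ when $n$ is large. Let $\tilde T$ be the limit, and put $Y=\tilde T_+^\sharp\in\mathcal T$. Then $Y$ is the limit of the $E_{i,+}^\sharp$, and the $Q'_i$ tend to a lattice in $V(Y)$.

The inclusions $\tilde E_i\subset E_i$ give a surjection $Y\to T_+^\sharp$ in $\mathcal T$, and the object $Y'$ of Proposition \ref{mult} is a quotient of $T_+^\sharp$. So $Y$ has type 1. It inherits a symmetric form, possibly degenerate, which is invariant under its Tannaka group $G$. Choose generators $w_\pm$ of $Y_{\pm,\Omega}$ with $(w_+,w_-)=1$. Let $\alpha$ span $\eps V(Y)$. Then $(\alpha,\alpha)\neq0$, and $\alpha$ maps to a non-zero invariant of $V(Y')$. Hence there is $u\in\mathfrak g_1$ with $u\alpha\neq0$. Putting $y=uw_-$, we have $u\alpha=-(\alpha,y)w_+$, so $(\alpha,y)\neq0$.

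The $G$-module $Y_\Omega$ is generated by $w_+$, and $G=G^\circ Z$. Thus $\mathfrak g_{-1}w_+=Y_{0,\Omega}$. For $v\in Y_{0,\Omega}$ choose $u'\in\mathfrak g_{-1}$ with $u'w_+=v$. Then
\[[u,u']\alpha=(\alpha,y)v-(\alpha,v)y,\]
and $[u,u']\in{\rm Lie}(Z)$ by Proposition \ref{para}. So the Galois submodule generated by $\alpha$ contains $\alpha^\perp$, and hence is all of $V(Y)$. Nakayama's lemma now gives (c) for almost all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
First let $k$ and $X$ be as in Theorem \ref{key}, and put $A=(M/p^{\lceil e/h\rceil}Q)_\Ga$. By (a), $p^cA$ is a quotient of $\eps M/p^{\lceil e/h\rceil}\eps Q$. This group has at most $\delta\leq h$ generators and is finite by (b). As $M$ has rank at most 21, Lemma \ref{br} gives (1), together with
\[|\B(X^{(p^e)})|\leq p^{21c+h+e}\,[\eps M:\eps Q].\]
For (2) it remains to bound the last index when $\delta>0$, which we do with Lemma \ref{ks}. If the Yukawa coupling is non-zero, then $s=0$, and $\eps Q$ has bounded discriminant by (b). The form is integral on $p^c\eps M\subset M$, so the index is bounded. If $h=1$ and the index is $p^n$, then (c) gives $p^cQ\subset p^n\Z_p[\Ga]\eps M\subset p^{n-c}M$. When the Kodaira--Spencer map is non-zero, it follows that $n\leq2c$.

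Now let $k$ be finitely generated and $X$ non-isotrivial. Choose a separating transcendence basis $t_1,\ldots,t_n$ of $k$ and indeterminates $a_2,\ldots,a_n$. Let $\kappa$ be an algebraic closure of the field generated by the $a_j$ and the $t_j-a_jt_1$. Then $k\kappa$ is the function field of a curve over $\kappa$ that does not depend on $X$. Non-constant elements of $k$ do not lie in $\kappa$, so $X$ remains non-isotrivial. The derivation $d/dt_1$ of $k\kappa$ restricts to $\partial_1+\sum a_j\partial_j$ on $k$, so the hypotheses of (2) are preserved. Finally, $\B(X)$ embeds into $\B(X_{k\kappa})$. This proves (1) and (2).

Let $X$ be isotrivial. Over an extension $k'/k$ of bounded degree, the period map with level $\ell$ structure sends $X$ to a point defined over the constant field of $k'$. There are finitely many such points. For each of them, some element of $\Ga$ acts on $V$ as the Frobenius $\phi$ of the constant field. By the Tate conjecture \cite{MP15}, 1 is not an eigenvalue of $\phi$. So $|\B(X)|\leq|\det(1-\phi)|_p^{-1}$, which takes finitely many values. This proves (3).
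\end{proof}

\section{Examples}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Let $E/k$ be an elliptic curve whose $j$-invariant is not a $p$-th power. Let $X$ be the Kummer surface of $E\times E$. It is ordinary, and its Yukawa coupling is a non-zero multiple of the square of the Kodaira--Spencer class of $E$.

Put $E'=E^{(p^e)}$. Then $E'[p^e]$ is the direct sum of the kernels of the $e$-th iterates of Frobenius and Verschiebung. The projector onto one summand has order $p^e$ modulo ${\rm End}(\ov{E'})=\Z$. By \cite[\S1]{Sk} it gives a class in $\Br(E'\times E')[p^e]$ which has order $p^e$ over $\bar k$ and is fixed by $-1$. Pull it back to the blow-up at the 2-torsion points, and corestrict it to $X^{(p^e)}$. As $p$ is odd, the result still has order $p^e$ over $\bar k$.

(2) By \cite{vG08} and \cite[Theorem 2]{Sch10}, there is a non-isotrivial one-parameter family of complex K3 surfaces whose generic member has Picard number 16 and real multiplication by $\Q(\sqrt5)$, induced by an algebraic correspondence. Since its Picard number is at least 13, this surface has an elliptic fibration with a section. Spread out, and let $X/k$ be a generic fibre in characteristic $p$, where $p$ is large and inert in $\Q(\sqrt5)$.

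The geometric $\ell$-adic monodromy of the family is unchanged by reduction, so $\rho=16$ and $X$ has finite height. The field $\Q_p(\sqrt5)$ acts on $T$, which has rank 6. It acts on $T_+$, so $h$ is even, and hence $h=2$. Then $V$ is a line over $\Q_p(\sqrt5)$ with an invariant quadratic form, and $\Ga$ acts by $\pm1$. After extending $k$, it acts trivially on $\Br(\ov X)\{p\}\cong(\Q_p/\Z_p)^2$.

For a K3 surface of finite height with this trivial action, every class in $\Br(X^\s)\{p\}$ comes from $\Br(X)$. Indeed, the obstruction map to $\H^2(\Ga,{\rm Pic}(\ov X))$ extends, by passing to $k^\perf$, to the divisible group $\Br(\ov X)\{p\}$. Its image has finite exponent \cite[Theorem 5.4.12]{CTS21}, so it is zero. The next obstruction vanishes because ${\rm cd}_p(\Ga)\leq1$.

Let $k_e=k^{1/p^e}$, a field isomorphic to $k$. The finite groups $B_e=\B(X_{k_e})$ increase, and their union is $(\Q_p/\Z_p)^2$. So for infinitely many $e$ there is $\alpha\in B_e\setminus B_{e-1}$. It defines a twist $Y\to\mathbb P^1_{k_e}$ of the elliptic fibration. This twist is \'etale locally isomorphic to $X_{k_e}$ over $\mathbb P^1$, and so $Y$ is a K3 surface. The Leray spectral sequences of the two fibrations give the usual Ogg--Shafarevich isomorphism $\Br(Y^\s)\cong\Br(X^\s_{k_e})/\langle\alpha\rangle$, and likewise over $\bar k$. Thus $Y$ has Picard number 16 and height 2, and
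\[\Br(\ov Y)^{k_e}\{p\}=B_e/\langle\alpha\rangle.\]
The order of this group tends to infinity with $e$.

Suppose that the Kodaira--Spencer map of $Y$ is zero. Then $Y^\s$ descends to $k_{e-1}^\s$, and so does its genus one fibration, because the Picard scheme is \'etale. The Jacobian of the descended fibration becomes isomorphic to $X$ over $k_e^\s$. Isomorphism schemes of K3 surfaces are unramified, so this isomorphism is defined over $k_{e-1}^\s$. Hence $\alpha\in B_{e-1}$, a contradiction.
\end{proof}

\begin{thebibliography}{HMP20}\small

\bibitem[Amb]{Amb} E. Ambrosi, Specialization of N\'eron--Severi groups in positive characteristic, arXiv:1810.06481.

\bibitem[BT16]{BT16} B. Bakker and J. Tsimerman, $p$-torsion monodromy representations of elliptic curves over geometric function fields, Ann. of Math. 184 (2016).

\bibitem[Ber00]{Ber00} P. Berthelot, $\mathcal D$-modules arithm\'etiques II. Descente par Frobenius, M\'em. Soc. Math. Fr. 81 (2000).

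\bibitem[BL]{BL} D. Bragg and M. Lieblich, Twistor spaces for supersingular K3 surfaces, arXiv:1804.07282.

\bibitem[CC]{CC} A. Cadoret and F. Charles, A remark on uniform boundedness for Brauer groups, arXiv:1801.07322.

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, {\em The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[D'A23]{DA23} M. D'Addezio, Parabolicity conjecture of $F$-isocrystals, Ann. of Math. 198 (2023).

\bibitem[D'A24]{DA24} M. D'Addezio, Boundedness of the $p$-primary torsion of the Brauer group of an abelian variety, Compos. Math. 160 (2024).

\bibitem[dJ95]{dJ95} A. J. de Jong, Crystalline Dieudonn\'e module theory via formal and rigid geometry, Publ. Math. IH\'ES 82 (1995).

\bibitem[dJ98]{dJ98} A. J. de Jong, Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic, Invent. Math. 134 (1998).

\bibitem[EGT]{EGT} P. Engel, F. Greer and S. Tayou, Mixed mock modularity of special divisors, arXiv:2301.05982.

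\bibitem[ES18]{ES18} H. Esnault and A. Shiho, Convergent isocrystals on simply connected varieties, Ann. Inst. Fourier 68 (2018).

\bibitem[Gar]{Gar} L. E. Garc\'ia, Kudla--Millson forms and one-variable degenerations of Hodge structure, arXiv:2301.08733.

\bibitem[vG08]{vG08} B. van Geemen, Real multiplication on K3 surfaces and Kuga--Satake varieties, Michigan Math. J. 56 (2008).

\bibitem[HMP20]{HMP20} B. Howard and K. Madapusi Pera, Arithmetic of Borcherds products, Ast\'erisque 421 (2020).

\bibitem[KT03]{KT03} K. Kato and F. Trihan, On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$, Invent. Math. 153 (2003).

\bibitem[Kat79]{Kat79} N. Katz, Slope filtration of $F$-crystals, Ast\'erisque 63 (1979).

\bibitem[Ked06]{Ked06} K. Kedlaya, Fourier transforms and $p$-adic `Weil II', Compos. Math. 142 (2006).

\bibitem[Ked07]{Ked07} K. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals I, Compos. Math. 143 (2007).

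\bibitem[Kis17]{Kis17} M. Kisin, Mod $p$ points on Shimura varieties of abelian type, J. Amer. Math. Soc. 30 (2017).

\bibitem[LS24]{LS24} C. D. Lazda and A. N. Skorobogatov, Boundedness of the $p$-primary torsion of the Brauer groups of K3 surfaces, arXiv:2407.07989.

\bibitem[LQ24]{LQ24} Z. Li and Y. Qin, On $p$-torsions of geometric Brauer groups, with an appendix by V. Ertl, arXiv:2406.19518.

\bibitem[LY]{LY} N. Looper and J. W. Yap, Uniform boundedness of small points on abelian varieties over function fields, arXiv:2603.23396.

\bibitem[MP15]{MP15} K. Madapusi Pera, The Tate conjecture for K3 surfaces in odd characteristic, Invent. Math. 201 (2015).

\bibitem[MP16]{MP16} K. Madapusi Pera, Integral canonical models for Spin Shimura varieties, Compos. Math. 152 (2016).

\bibitem[MP19]{MP19} K. Madapusi Pera, Toroidal compactifications of integral models of Shimura varieties of Hodge type, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

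\bibitem[MST22]{MST22} D. Maulik, A. Shankar and Y. Tang, Picard ranks of K3 surfaces over function fields and the Hecke orbit conjecture, Invent. Math. 228 (2022).

\bibitem[P\'al22]{Pal22} A. P\'al, The $p$-adic monodromy group of abelian varieties over global function fields of characteristic $p$, Doc. Math. 27 (2022).

\bibitem[RZ99]{RZ99} M. Rapoport and Th. Zink, A finiteness theorem in the Bruhat--Tits building: an application of Landvogt's embedding theorem, Indag. Math. 10 (1999).

\bibitem[Saj]{Saj} F. Sajadi, Frey--Mazur theorem for semistable elliptic curves over function fields, arXiv:2610.21529.

\bibitem[Sch10]{Sch10} U. Schlickewei, The Hodge conjecture for self-products of certain K3 surfaces, J. Algebra 324 (2010).

\bibitem[Sk]{Sk} A. N. Skorobogatov, Boundedness of the $p$-primary torsion of the Brauer group of products of varieties, arXiv:2404.19150.

\bibitem[Tay25]{Tay25} S. Tayou, Picard rank jumps for K3 surfaces with bad reduction, Algebra Number Theory 19 (2025).

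\bibitem[Tsu23]{Tsu23} N. Tsuzuki, Minimal slope conjecture of $F$-isocrystals, Invent. Math. 231 (2023).

\bibitem[VA17]{VA17} A. V\'arilly-Alvarado, Arithmetic of K3 surfaces, in {\em Geometry over nonclosed fields}, Springer, 2017.

\end{thebibliography}

\end{document}
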